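\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lec}{\preccurlyeq}
\newcommand{\gec}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathcal{G}_{m}}
\newcommand{\Glm}{\mathcal{G}_{\le m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Minimax rates for finite mixture estimation\\ at every mixing distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

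\begin{document}
\maketitle

\begin{abstract}
For mixtures of at most $m$ members of a smooth and identifiable one-parameter family, we compute the local minimax error in Wasserstein distance at every mixing distribution and every sample size, up to constants that do not depend on the weights or positions of the components. One minimum distance estimator attains it everywhere. We also compute the minimax risk over Wasserstein balls, uniformly in the centre and the radius. The rate $n^{-1/(4(m-m_0)+2)}$ of Heinrich and Kahn is the case of a fixed centre with $m_0$ components.
\end{abstract}

\section{Introduction}

Consider densities $f(x,\theta)$ on the real line, with respect to a $\sigma$-finite measure $\mu$, and their distribution functions $F(x,\theta)$. The parameter ranges over a compact interval, which we rescale to $\Theta=[-1,1]$. From $n$ independent draws with density
\[
f(x,G)=\int_\Theta f(x,\theta)\dd G(\theta),
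\]
we wish to estimate the mixing distribution $G$. Fix $m\ge2$. We write $\Gm$ for the distributions on $\Theta$ with exactly $m$ atoms, and $\Glm$ for those with at most $m$. The loss is the Wasserstein distance $W_p$, $1\le p<\infty$: the number $W_p(G,H)^p$ is the least value of $\E|Y-Y'|^p$ when $Y\sim G$ and $Y'\sim H$.

\citet{HK15,HK18}, correcting \citet{Chen}, showed that the local minimax rate in $W_1$ around a fixed $G_0$ with $m_0$ atoms is $n^{-1/(4(m-m_0)+2)}$. The constant and the neighbourhood depend on $G_0$ in an unspecified way, so the theorem says nothing when weights are small or atoms are close on a scale that depends on $n$. \citet{WMN} extended it to several dimensions under a weaker identifiability condition. \citet{MH} and \citet{Le} refined the loss around a fixed $G_0$.

The dependence on $G_0$ has been studied mostly for Gaussian components. \citet{WY} and \citet{NLRHa} give upper bounds in terms of the smallest separation and the smallest weight, and \citet{HMLM} treat clusters of equally weighted atoms. \citet{NLRHb}, who allow unknown covariances, obtain matching bounds over classes described by one separation scale, with weights bounded below. To our knowledge, the error at an arbitrary mixing distribution has not been determined, even in the Gaussian case.

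We determine it here. Section~\ref{sec:lower} defines an explicit function $\psi(G,\eps)$ of the weights and atoms of $G$, and shows that no estimator has an error of smaller order than $\psi(G,c\,n^{-1/2})$ near $G$. Section~\ref{sec:upper} shows that the minimum distance estimator has an error of order at most $\psi(G,C\,n^{-1/2})$. Both statements hold for every $G\in\Glm$, every $p$ and every $n$, with the sharp dependence on the confidence level and with constants free of $G$. The rate is sensitive to more than the orders of magnitude of the weights and separations: in Example~\ref{ex:three}, doubling one weight changes the exponent of $n$.

Section~\ref{sec:ball} turns to the $W_p$-ball of radius $\rho$ around $G_0=\sum_{j\le m_0}\pi_j\delta_{\theta_j}$. Once the atoms that cannot be told apart at this radius are merged, the minimax risk for $p\le 2(m-m_0)+1$ is, up to constants free of $G_0$, $\rho$ and $n$,
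\begin{equation}\label{eq:intro}
\rho\ \wedge\ \max_{j}\ \pi_j^{1/p}\Big(\sqrt n\,\pi_j\prod_{l\ne j}|\theta_j-\theta_l|^2\Big)^{-1/(2(m-m_0)+1)} .
\end{equation}
Larger $p$ are covered too. In several dimensions we show that the same formula is the worst case over configurations with comparable mutual distances. We do not obtain a multivariate analogue of $\psi$. Section~\ref{sec:class} checks our assumptions on standard families, and Appendix~\ref{app} holds the auxiliary proofs.

Throughout, $a\lec b$ means $a\le Cb$, and $a\asymp b$ means $a\lec b\lec a$. Constants depend only on $m$ and $p$, and on the family $f$ in statistical statements.

\section{No estimator beats the rate $\psi(G,n^{-1/2})$}\label{sec:lower}

Two mixtures are hard to tell apart when the first $2m-1$ moments of their mixing distributions are close. Set
\[
D(G,H)=\max_{1\le k\le 2m-1}\Big|\int\theta^k\dd(H-G)\Big|,\qquad
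\omega(G,\eps)=\max\{W_p(G,H):H\in\Glm,\ D(G,H)\le\eps\}.
\]
Measuring local difficulty by such a modulus goes back to \citet{DL} and \citet{CL}. The equivalence of $D$ with statistical distances is due to \citet{DWYZ} for Gaussian mixtures and to \citet{WMN} more generally. Our task is to compute $\omega$.

The idea of the lower bound is to push an atom of $G$ to a prescribed point, with as much mass as possible, while the moments move by $O(\eps)$. We use a variant of the moment-matching curve of \citet{HK15}, known as the Prony curve in signal reconstruction \citep{GSY}, tilted so that the atoms stay in $\Theta$.

\subsection{The rate function}

Let $G=\sum_i\pi_i\delta_{\theta_i}\in\Glm$, and put
\[
P(t)=\prod_i(t-\theta_i),\qquad \gamma_i=\pi_iP'(\theta_i)^2,\qquad d(t)=\min_i|t-\theta_i| .
\]
Let $\gamma=(\sum_i1/\gamma_i)^{-1}$ if $G\in\Gm$, and $\gamma=0$ otherwise. With $U$ the uniform law on $\Theta$, define for $t\in\Theta$ and $\eps>0$
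\[
\Lambda_\eps(t)=\min\Big\{\int h\dd(G+\eps U):\ h\text{ polynomial},\ \deg h\le2m-2,\ h\ge0\text{ on }\Theta,\ h(t)=1\Big\}.
\]
By the Markov--Luk\'acs theorem \citep[Section 1.21]{Sz}, the nonnegative $h$ are those of the form $h_1^2+(1-\theta^2)h_2^2$ with $\deg h_1<m$ and $\deg h_2<m-1$. Hence $\Lambda_\eps$ is continuous and has the closed form
\[
1/\Lambda_\eps(t)=\max\big\{v_m^{\top}M^{-1}v_m,\ (1-t^2)\,v_{m-1}^{\top}\widetilde M^{-1}v_{m-1}\big\},\qquad v_k=(1,t,\dots,t^{k-1})^\top,
\]
where $M$ and $\widetilde M$ are the Hankel moment matrices, of sizes $m$ and $m-1$, of $G+\eps U$ and $(1-\theta^2)(G+\eps U)$.

When $G\in\Gm$, we also set
\[
Q(t)=\sum_i\frac{P(t)}{\gamma_i(t-\theta_i)},\qquad\varphi=\frac PQ .
\]
The polynomial $Q$ has degree $m-1$ and leading coefficient $1/\gamma$. Since $Q/P$ decreases between its poles, $Q$ has one zero between any two consecutive atoms, and $\varphi$ increases from $-\infty$ to $+\infty$ on each of the $m$ intervals cut out by these zeros. In particular $\varphi(-1)\le0\le\varphi(1)$. Let
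\begin{gather*}
J_\eps(t)=[-\eps,\eps]\cap\big[\varphi(-1)-\eps(1+t),\ \varphi(1)+\eps(1-t)\big],\\
R_\eps=\{t\in\Theta:\varphi(t)\in J_\eps(t)\},\qquad
V_\eps(t)=\max_{w\in J_\eps(t)}\frac{|w|}{|P(t)|\,|P(t)-wQ(t)|}\quad(t\notin R_\eps),
\end{gather*}
and let $\mathcal M_\eps$ be the set of those midpoints of consecutive atoms that are not in $R_\eps$.

\begin{defin}\label{def:psi}
The rate function $\psi$ is given by
\[
\psi(G,\eps)^p=
\begin{cases}
\displaystyle\sup_{t\in\Theta}\Lambda_\eps(t)\,d(t)^p&\text{if }\eps\ge\gamma,\\[2ex]
\displaystyle\sup_{t\in R_\eps}\Lambda_\eps(t)\,d(t)^p\ \vee\ \max_{t\in\mathcal M_\eps}\min\{\Lambda_\eps(t),\,d(t)V_\eps(t)\}\,d(t)^p&\text{if }\eps<\gamma.
\end{cases}
\]
\end{defin}

This function is nondecreasing in $\eps$. The proofs show that $R_\eps$ is the set of points an atom can reach, $\Lambda_\eps$ is the mass it can carry there, and $dV_\eps$ is the mass that can cross an empty interval. The second interval in $J_\eps$ accounts for the ends of $\Theta$. If the atoms lie in $[-1/2,1/2]$ and $\eps\le\gamma/2$, it plays no role, and $R_\eps=\{|\varphi|\le\eps\}$.

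\subsection{Tools}

We use two classical theorems. The first is Gauss quadrature \citep[Section 3.4]{Sz}, and the second is due to Chebyshev, Markov and Krein \citep[Chapters II and III]{KS}.
\begin{enumerate}
\item[(GQ)] For every finite positive measure $\nu$ on $\Theta$ and every $k\ge1$, some positive measure with at most $k$ atoms in $\Theta$ has the same moments of orders $0,\dots,2k-1$. Its moment of order $2k$ is smaller than that of $\nu$ by $\min\int h^2\dd\nu$, the minimum being over monic $h$ of degree $k$.
\item[(MK)] Let $t\in\Theta$, and consider the positive measures on $\Theta$ with the same moments of orders $0,\dots,2m-2$ as $G+\eps U$. One of them has mass $\Lambda_\eps(t)$ at $t$. The masses that any two of them give to $[-1,t]$ differ by at most $\Lambda_\eps(t)$.
\end{enumerate}

We write $h[z_1,\dots,z_k]$ for the divided difference of $h$, repeated nodes being allowed \citep{dB}. A \emph{gap} of a list of nodes is an open interval between two consecutive distinct nodes. The next three lemmas are proved in Appendix~\ref{app}.

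\begin{lem}\label{lem:step}
Let $2\le k\le 2m$, and let $t$ lie in a gap of length $g$ of $z_1,\dots,z_k$. The indicator $\one_{>t}$ of $(t,\infty)$ satisfies
\[
\big|\one_{>t}[z_1,\dots,z_k]\big|\asymp\frac{g}{\prod_{j}(|z_j-t|+g)} .
\]
\end{lem}

\begin{lem}\label{lem:transport}
Let $G\ne H$ be in $\Glm$, and put $\Delta(t)=(H-G)((t,1])$.
\begin{enumerate}[(a)]
\item For every $t$, we have $W_p(G,H)^p\ge\max\{H(\{t\}),|\Delta(t)|\}\,d(t)^p$.
\item Let $Z$ be a list of $2m$ points containing the atoms of $G$ and $H$. There are atoms $a$ of $G$ and $b$ of $H$, a mass $\tau\le G(\{a\})$, and a gap $I$ of $Z$ between $a$ and $b$ such that, with $r=|a-b|$,
\[
W_p(G,H)^p\le m^2\tau r^p,\qquad |I|\ge r/(2m),\qquad|\Delta|\ge\tau\text{ on }I .
\]
\end{enumerate}
\end{lem}

Our lower bounds use the following smoothness assumption. Derivatives are taken in $\theta$.
\begin{enumerate}
\item[(S)] For each $x$ in a set of full $\mu$-measure, $f(x,\cdot)$ is positive and $C^{2m-1}$ on $\Theta$, and
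\[
\sup_{\theta,\theta'\in\Theta}\int\frac{f^{(k)}(x,\theta)^2}{f(x,\theta')}\dd\mu(x)<\infty\qquad(1\le k\le2m-1).
\]
\end{enumerate}

\begin{lem}\label{lem:two}
Under \textup{(S)}, there is $C_0$ such that for all $G,H\in\Glm$ and any estimator $\widetilde G_n$, with $W=W_p(G,H)$,
\[
\PP_G\big(W_p(\widetilde G_n,G)\ge W/2\big)+\PP_H\big(W_p(\widetilde G_n,H)\ge W/2\big)\ge\tfrac12\exp\big(-C_0\,nD(G,H)^2\big).
\]
\end{lem}

\subsection{The lower bound}

\begin{thm}\label{thm:lower}
There is $C=C(m,p)$ such that $\psi(G,\eps)\le C\,\omega(G,C\eps)$ for all $G\in\Glm$ and $0<\eps\le1$.
\end{thm}

\begin{cor}\label{cor:lower}
Assume \textup{(S)}. There is $c>0$ with the following property. Let $0<\alpha\le1/8$, $n\ge\log(1/\alpha)$ and $\eps_n=\sqrt{\log(1/\alpha)/n}$. For every $G\in\Glm$ there is $H\in\Glm$ with $D(G,H)\le\eps_n$ such that any estimator $\widetilde G_n$ satisfies
\[
\max_{G'\in\{G,H\}}\PP_{G'}\Big(W_p(\widetilde G_n,G')\ge c\,\psi(G,c\,\eps_n)\Big)\ge\alpha .
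\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Take $c_1\le1$ with $C_0c_1^2\le1/3$, and let $H$ attain $\omega(G,c_1\eps_n)$. The right-hand side in Lemma~\ref{lem:two} is at least $\alpha^{1/3}/2\ge2\alpha$. Theorem~\ref{thm:lower} bounds $W_p(G,H)$ from below.
\end{proof}

\begin{rem}
Assumption (S) involves fewer derivatives and lower moments than the smoothness condition of \citet{HK15}, but it bears on all pairs $\theta,\theta'$, and not only on nearby ones. We need this because an atom may travel across the whole of $\Theta$. The upper bounds do not use (S).
\end{rem}

\subsection{Proof of Theorem~\ref{thm:lower}}

We start with some identities for $G\in\Gm$. Let $\ell_i$ be the Lagrange polynomials at the atoms. Then $Q=\sum_i\ell_i/(\pi_iP'(\theta_i))$, so that
\begin{equation}\label{eq:Q}
\int hQ\dd G=h[\theta_1,\dots,\theta_m]\quad\text{for every polynomial }h,\qquad\int Q\dd G=0,\qquad\int Q^2\dd G=\frac1\gamma .
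\end{equation}
Partial fractions give the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
K(\theta,t):=\sum_i\frac{\ell_i(\theta)\ell_i(t)}{\pi_i}=\frac{P(\theta)Q(t)-Q(\theta)P(t)}{\theta-t},
\end{equation}
and $\int h(\theta)K(\theta,t)\dd G(\theta)=h(t)$ when $\deg h<m$. By the Cauchy--Schwarz inequality, $Q(t)^2\le K(t,t)/\gamma$.

The polynomial $h=K(\cdot,t)^2/K(t,t)^2$ has $\int h\dd G=1/K(t,t)$. On $\Theta$ it satisfies $h(\theta)\le K(\theta,\theta)/K(t,t)\le4^{m-1}/(\gamma K(t,t))$. Hence
\begin{equation}\label{eq:LK}
\Lambda_\eps(t)\lec1/K(t,t)\qquad\text{if }\eps<\gamma .
\end{equation}

\begin{lem}\label{lem:last}
For $G\in\Glm$ and any distribution $H$ on $\Theta$,
\[
D(G,H)\lec\gamma+\max_{k\le2m-2}\Big|\int\theta^k\dd(H-G)\Big| .
\]
\end{lem}

\begin{proof}
There is a monic polynomial $T$ of degree $m-1$, with its zeros in $\Theta$, such that $\int T^2\dd G=\gamma$. Indeed, take $T=\gamma Q$ if $G\in\Gm$, and let $T$ vanish at all the atoms otherwise. Call $e$ the maximum in the statement. Then $\int T^2\dd H\lec\gamma+e$, so that $|\int\theta T^2\dd(H-G)|\le\int T^2\dd(H+G)\lec\gamma+e$. Since $\theta T^2$ is monic of degree $2m-1$ with bounded coefficients, this controls the last moment.
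\end{proof}

\begin{lem}\label{lem:family}
Let $0<\eps<\gamma$, and let $u\in[-2\eps,2\eps]\cap[\varphi(-1)-\eps,\varphi(1)+\eps]$. The polynomial
\[
P_u(\theta)=P(\theta)+(\eps\theta-u)Q(\theta)
\]
has leading coefficient $\kappa=1+\eps/\gamma\in[1,2]$ and $m$ simple zeros, all in $\Theta$. The measure $H_u=\sum_{P_u(s)=0}\delta_s/(Q(s)P_u'(s))$ belongs to $\Gm$, and:
\begin{enumerate}[(i)]
\item $H_u(\{s\})\ge1/(2K(s,s))$ at each atom $s$;
\item $D(G,H_u)\lec\eps$;
\item for two such values $u\ne u'$, the polynomial $P_uP_{u'}$ has $2m$ simple zeros, and
\[
H_{u'}-H_u=(u'-u)\sum_{(P_uP_{u'})(s)=0}\frac{\delta_s}{(P_uP_{u'})'(s)} .
\]
That is, $H_{u'}-H_u$ is $(u'-u)/\kappa^2$ times the divided difference at these zeros.
\end{enumerate}
\end{lem}

\begin{proof}
The zeros of $P_u$ are the solutions of $\varphi(s)+\eps s=u$. There is one on each of the $m$ branches of $\varphi$. The largest is at most $1$ because $u\le\varphi(1)+\eps$, and likewise the smallest is at least $-1$.

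At a zero $s$, formula \eqref{eq:CD} gives
\[
\frac{P_u(\theta)Q(s)}{\theta-s}=K(\theta,s)+\eps Q(\theta)Q(s).
\]
Letting $\theta\to s$, we get $Q(s)P_u'(s)=K(s,s)+\eps Q(s)^2\in[K(s,s),2K(s,s)]$. This proves positivity and (i).

Integrating the same identity against $G$ shows that $H_u(\{s\})$ is the $G$-integral of the Lagrange polynomial $P_u(\theta)/((\theta-s)P_u'(s))$. So $H_u$ and $G$ agree on polynomials of degree less than $m$, and in particular $H_u$ has mass one. For $k\le2m-1$, let $h$ be the quotient of $\theta^k$ by $P_u$, whose coefficients are bounded. By \eqref{eq:Q},
\[
\int\theta^k\dd(H_u-G)=-\int hP_u\dd G=-\big((\eps\theta-u)h\big)[\theta_1,\dots,\theta_m]=O(\eps),
\]
which is (ii). Finally, (iii) follows from $P_u-P_{u'}=(u'-u)Q$, since $Q$ does not vanish at the zeros.
\end{proof}

We now bound each term of Definition~\ref{def:psi} by a multiple of $W_p(G,H)^p$, for some $H\in\Glm$ with $D(G,H)\lec\eps$.

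\medskip\noindent\textbf{Case 1: $\eps\ge\gamma$.}
Let $t\in\Theta$. By (MK), there is a positive measure $\nu$ such that $\Lambda_\eps(t)\delta_t+\nu$ has the same moments up to order $2m-2$ as $G+\eps U$. With $T$ as in the proof of Lemma~\ref{lem:last}, we have $\int T^2\dd\nu\le\int T^2\dd(G+\eps U)\lec\eps$. By (GQ), some $\nu'$ with at most $m-1$ atoms has moments within $O(\eps)$ of those of $\nu$, up to order $2m-2$, and the same mass. Then
\[
H=\frac{\Lambda_\eps(t)\delta_t+\nu'}{1+\eps}\in\Glm
\]
satisfies $D(G,H)\lec\eps$, by Lemma~\ref{lem:last}. Lemma~\ref{lem:transport}(a) gives $W_p(G,H)^p\ge\Lambda_\eps(t)d(t)^p/2$.

\medskip\noindent\textbf{Case 2: $\eps<\gamma$ and $t\in R_\eps$.}
For any $t\in\Theta$ and $w\in J_\eps(t)$, the value $u=w+\eps t$ is allowed in Lemma~\ref{lem:family}, and $P_u(t)=P(t)-wQ(t)$. Take $w=\varphi(t)$. Then $t$ is an atom of $H_u$, of mass $\gec\Lambda_\eps(t)$ by (i) and \eqref{eq:LK}. Hence $W_p(G,H_u)^p\gec\Lambda_\eps(t)d(t)^p$.

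\medskip\noindent\textbf{Case 3: $\eps<\gamma$ and $t\in\mathcal M_\eps$.}
Write $d=d(t)$, so that $t-d$ and $t+d$ are consecutive atoms. Let $w\ne0$ attain $V_\eps(t)$, and put $u=w+\eps t$ and $u'=\eps t$.

Suppose first that $H_u$ or $H_{u'}$ has an atom $s$ with $|s-t|\le d/2$. Then $|s-\theta_i|\asymp|t-\theta_i|$ for every $i$, so $K(s,s)\asymp K(t,t)$. As in Case 2, the $p$-th power of the distance from that measure to $G$ is $\gec\Lambda_\eps(t)d^p$.

Suppose next that there is no such atom. Since $Q(\theta_i)$ has the sign of $P'(\theta_i)$, both $P_{u'}(t-d)$ and $P_{u'}(t+d)$ have the sign opposite to that of $P_{u'}(t)=P(t)$. So $P_{u'}$ vanishes in $(t-d,t)$ and in $(t,t+d)$. Thus $t$ lies in a gap of length between $d$ and $2d$ of the zeros of $P_uP_{u'}$, and all these zeros are at least $d/2$ away from $t$. By (iii) and Lemma~\ref{lem:step},
\[
\big|(H_u-H_{u'})((t,1])\big|\asymp\frac{|w|\,d}{|P_u(t)P_{u'}(t)|}=d\,V_\eps(t).
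\]
For one of the two measures, $|\Delta(t)|$ is at least half the left-hand side. By Lemma~\ref{lem:transport}(a), the $p$-th power of its distance to $G$ is $\gec dV_\eps(t)\,d^p$. \qed

\begin{rem}\label{rem:K}
On $R_\eps$ we have $\Lambda_\eps(t)\asymp1/K(t,t)$. Indeed, with $H_u$ as in Case 2, any $h$ allowed in the definition of $\Lambda_\eps(t)$ satisfies $1/(2K(t,t))\le\int h\dd H_u\lec\int h\dd(G+\eps U)$, since the coefficients of $h$ are $O(\int h\dd U)$.
\end{rem}

\section{The rate $\psi(G,n^{-1/2})$ is attained at every $G$}\label{sec:upper}

We use the estimator of \citet{DK}, as do \citet{Chen} and \citet{HK15}. With $F_n$ the empirical distribution function, $\widehat G_n\in\Glm$ is any measurable choice such that
\begin{equation}\label{eq:est}
\|F(\cdot,\widehat G_n)-F_n\|_\infty\le\inf_{H\in\Glm}\|F(\cdot,H)-F_n\|_\infty+1/n .
\end{equation}
Its moments are within $O(n^{-1/2})$ of the true ones, so it remains to show that no competitor $H$ does much better than those of Section~\ref{sec:lower}. The key point is that the atoms of any $H$ with $D(G,H)\le\eps$ solve an equation $\varphi(t)=w(t)$, where $w$ and $w'$ are $O(\eps)$ (Lemma~\ref{lem:nodes}). The measures $H_u$ are the case where $w$ is affine.

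\subsection{Identifiability with $2m$ terms}

\begin{enumerate}
\item[(Id)] For each $x$, $F(x,\cdot)$ is $C^{2m-1}$ on $\Theta$. Whenever the $\theta_j$ are distinct and the positive integers $k_j$ add up to $2m$, the $2m$ functions $F^{(k)}(\cdot,\theta_j)$, $0\le k<k_j$, are linearly independent.
\end{enumerate}
This is weaker than the $2m$-strong identifiability of \citet{HK15}, and no uniformity in $x$ is required. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:inverse}
Under \textup{(Id)}, $D(G,H)\lec\|F(\cdot,G)-F(\cdot,H)\|_\infty$ for all $G,H\in\Glm$.
\end{lem}

\subsection{Main result and corollary}

\begin{thm}\label{thm:upper}
There is $C=C(m,p)$ such that $\omega(G,\eps)\le C\,\psi(G,C\eps)$ for all $G\in\Glm$ and $\eps>0$.
\end{thm}

\begin{cor}\label{cor:upper}
Assume \textup{(Id)}. There is $C$ such that, for $\alpha$, $n$ and $\eps_n$ as in Corollary~\ref{cor:lower}, for every $G\in\Glm$, and for every $H\in\Glm$ with $D(G,H)\le\eps_n$ (in particular for $H=G$),
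\[
\PP_H\Big(W_p(\widehat G_n,H)>C\,\psi(G,C\eps_n)\Big)\le\alpha/4 .
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Ma}, $\|F_n-F(\cdot,H)\|_\infty\le\eps_n$ outside an event of probability at most $2\alpha^2\le\alpha/4$. In that case, \eqref{eq:est} and Lemma~\ref{lem:inverse} give $D(\widehat G_n,H)\lec\eps_n$. So both $\widehat G_n$ and $H$ are within $D$-distance $O(\eps_n)$ of $G$. Apply Theorem~\ref{thm:upper} to each.
\end{proof}

Corollaries~\ref{cor:lower} and~\ref{cor:upper} bound the same local minimax quantile from both sides. The estimator depends on none of $G$, $p$ and $\alpha$. The constants inside $\psi$ cannot be moved outside, as Example~\ref{ex:two} will show.

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $G\ne H$ in $\Glm$ with $D(G,H)\le\eps$, and set $\nu=H-G$. Let $P_G$ and $P_H$ be monic polynomials of degree $m$, with all their zeros in $\Theta$, that vanish at the atoms of $G$ and $H$ respectively. Let $Z=(z_1,\dots,z_{2m})$ list the zeros of $\Pi=P_GP_H$. The function $\Delta$ of Lemma~\ref{lem:transport} has a constant value $\Delta_I$ on each gap $I$ of $Z$. We bound it in two ways.

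\begin{lem}\label{lem:cms}
We have $|\Delta_I|\lec\Lambda_\eps(t)$ for every $t$ in the closure of $I$.
\end{lem}

\begin{proof}
There is a polynomial $v$ of degree at most $2m-2$ such that $\int\theta^kv\dd U=-\int\theta^k\dd\nu$ for $k\le2m-2$, and $|v|\le C\eps$ on $\Theta$ for some constant $C\ge1$. The positive measures $H+(C\eps+v)U$ and $G+C\eps U$ have the same moments up to order $2m-2$. By (MK), $|\Delta(t)|\le\Lambda_{C\eps}(t)+C\eps$. Now $\Lambda_{C\eps}\le C\Lambda_\eps$. Also $\eps\lec\Lambda_\eps$, because $h(t)\lec\int h\dd U$ for nonnegative $h$ of bounded degree. Continuity of $\Lambda_\eps$ extends the bound to the ends of $I$.
\end{proof}

The second bound comes from interpolating a step function, as in \citet{WY}. It involves the polynomial
\[
B(t)=\int\frac{\Pi(\theta)-\Pi(t)}{\theta-t}\dd\nu(\theta),
\]
whose coefficients are $O(\eps)$, since the integrand has degree $2m-1$ in $\theta$.

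\begin{lem}\label{lem:flux}
If $I$ has length $g$ and $t\in I$, then
\[
|\Delta_I|\lec\frac{g\,(|B(t)|+\eps g)}{\prod_{j}(|z_j-t|+g)}\lec\frac{\eps g}{\prod_j(|z_j-t|+g)} .
\]
\end{lem}

\begin{proof}
Order the nodes so that $z_1$ and $z_{2m}$ are the ends of $I$. Since $\nu$ is carried by $Z$ and has mass zero, Newton's interpolation formula gives
\[
\Delta_I=\sum_{k=2}^{2m}\one_{>t}[z_1,\dots,z_k]\int\prod_{j<k}(\theta-z_j)\dd\nu(\theta).
\]
For $k=2m$, the integral equals $B(z_{2m})=B(t)+O(\eps g)$, and Lemma~\ref{lem:step} bounds the divided difference.

For $k<2m$, the integral is $O(\eps)$. The divided difference vanishes unless $t$ lies in a gap of $z_1,\dots,z_k$, whose length is then at least $g$. In that case, by Lemma~\ref{lem:step}, its modulus is
\[
\lec\prod_{j=2}^k(|z_j-t|+g)^{-1}\lec\prod_{j=2}^{2m-1}(|z_j-t|+g)^{-1}\lec g^2\prod_{j=1}^{2m}(|z_j-t|+g)^{-1}.\qedhere
\]
\end{proof}

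\begin{lem}\label{lem:nodes}
There is a constant $C_1\ge1$ such that the following holds when $\eps':=C_1\eps<\gamma$. There is a polynomial $A$ with $|A|\le1/2$ on $\Theta$ such that, with $w=B/(1+A)$,
\begin{equation}\label{eq:nodes}
P_H=(1+A)(P-wQ)\quad\text{on }\Theta,\qquad w(t)\in J_{\eps'}(t)\quad\text{for all }t\in\Theta .
\end{equation}
In particular, the zeros of $P_H$ lie in $R_{\eps'}$.
\end{lem}

\begin{proof}
Here $P_G=P$. The integral of $P_H(\theta)K(\theta,t)$ against $H$ is zero. Against $G$ it is $P_H(t)-P(t)$, since $P$ vanishes at the atoms of $G$ and $P_H-P$ has degree less than $m$. So $P_H(t)-P(t)=-\int P_H(\theta)K(\theta,t)\dd\nu(\theta)$. By \eqref{eq:CD},
\[
P_H(\theta)K(\theta,t)=Q(t)\,\frac{\Pi(\theta)-\Pi(t)}{\theta-t}-P(t)\,\frac{(P_HQ)(\theta)-(P_HQ)(t)}{\theta-t}.
\]
Let $A(t)$ be the $\nu$-integral of the last fraction. Then $P_H=(1+A)P-BQ$.

The coefficients of $Q$ are $O(1/\gamma)$. Hence, for some $C_2\ge1$, we have $|A|,|A'|\le C_2\eps/\gamma$ and $|B|,|B'|\le C_2\eps$ on $\Theta$. With $C_1=4C_2$, we get $|A|,|A'|\le1/2$ and $|w|,|w'|\le\eps'$ on $\Theta$.

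The zeros of $P_H$ and $Q$ lie in $\Theta$, their degrees are $m$ and $m-1$, and their leading coefficients are positive. So $P_H/Q=(1+A)(\varphi-w)$ is nonnegative at $1$ and nonpositive at $-1$. That is, $w(1)\le\varphi(1)$ and $w(-1)\ge\varphi(-1)$. With the bounds on $w$ and $w'$, this gives $w(t)\in J_{\eps'}(t)$. Finally, $\varphi(t)=w(t)$ at each zero of $P_H$, because $P$ and $Q$ have no common zero.
\end{proof}

We can now conclude. By Lemma~\ref{lem:transport}(b), some gap $I$, of length $g$, satisfies $W_p(G,H)^p\lec|\Delta_I|g^p$. We show that $|\Delta_I|g^p\lec\psi(G,\eps')^p$.

\medskip\noindent\textbf{Case 1: $\eps'\ge\gamma$.} The centre $t$ of $I$ has $d(t)\ge g/2$. Apply Lemma~\ref{lem:cms} at $t$.

\medskip\noindent\textbf{Case 2: $\eps'<\gamma$, and an end $t$ of $I$ has $d(t)\ge g/4$.} Then $t$ is a zero of $P_H$, so $t\in R_{\eps'}$. Apply Lemma~\ref{lem:cms} at $t$.

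\medskip\noindent\textbf{Case 3: $\eps'<\gamma$, and both ends of $I$ are within $g/4$ of an atom of $G$.} Then $I$ lies between two consecutive atoms of $G$, and their midpoint $t$ satisfies $t\in I$ and $d:=d(t)\asymp g$. Lemma~\ref{lem:cms} gives $|\Delta_I|\lec\Lambda_{\eps'}(t)$, which suffices if $t\in R_{\eps'}$. Otherwise $t\in\mathcal M_{\eps'}$, and Lemma~\ref{lem:flux} and \eqref{eq:nodes} give
\begin{equation}\label{eq:case3}
|\Delta_I|\lec d\,\frac{|w(t)|+\eps d}{|P(t)|\,|P(t)-w(t)Q(t)|}.
\end{equation}
It remains to check that the fraction is at most $2V_{\eps'}(t)$. This is clear if $|w(t)|\ge\eps d$. If not, note that $\pm\eps d\in J_{\eps'}(t)$, because $d\le1-|t|$. The function $y\mapsto|P(t)-yQ(t)|$ is monotone on $J_{\eps'}(t)$, as it does not vanish there. So replacing $w(t)$ by one of $\pm\eps d$ does not decrease the fraction, and the bound follows again. \qed

\subsection{Two examples}

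In both examples $p=1$ and $\eps\ll\gamma$, so $R_\eps=\{|\varphi|\le\eps\}$. We use \eqref{eq:LK} and Remark~\ref{rem:K}.

\begin{ex}\label{ex:two}
Let $m=2$ and $G=(1-\pi)\delta_0+\pi\delta_a$, where $\pi,a>0$ tend to $0$. Then $\gamma\asymp\pi a^2$, and
\[
\frac1{\varphi(t)}=\frac1{(1-\pi)a^2t}+\frac1{\pi a^2(t-a)},\qquad K(t,t)\asymp1+\frac{t^2}{\pi a^2}.
\]
If $\eps\ll\pi a^3$, then $R_\eps$ consists of an interval of length $\asymp\eps/a^2$ around $0$ and one of length $\asymp\eps/(\pi a^2)$ around $a$. Also $V_\eps(a/2)\asymp\eps/a^4$. Hence $\psi\asymp\eps/a^2$. If $\pi a^3\ll\eps\ll\pi a^2$, then $R_\eps$ contains $-a\sqrt\pi$, where $|t|/K(t,t)$ has its largest order. Hence $\psi\asymp a\sqrt\pi$. So the error jumps from $\pi a$ to $a\sqrt\pi$ as $\eps$ crosses the order $\pi a^3$.
\end{ex}

\begin{ex}\label{ex:three}
Let $m=3$, $a=n^{-1/13}$ and $\eps\asymp n^{-1/2}=a^{13/2}$. For $k=1,2$, let
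\[
G^{(k)}=a^2\delta_{-a}+\pi_0\delta_0+ka^2\delta_a,\qquad\pi_0=1-(k+1)a^2 .
\]
Then $\gamma\asymp a^6$ and
\[
\frac1{\varphi(t)}=\frac1{a^6}\Big(\frac{a^2}{\pi_0t}+\frac1{4(t+a)}+\frac1{4k(t-a)}\Big).
\]
Moreover $K(t,t)\gec1+t^2/a^4$, and this is the exact order for $|t|\le a/2$. So points with $|t|\ge a/2$, midpoints included, contribute $O(a^3)$ to $\psi$.

For $k=2$, the set $R_\eps$ contains $a^2$, and $\psi\asymp a^2$. For $k=1$, the last two fractions cancel at $0$. Within $|t|\le a/2$, the set $R_\eps$ is then given by $|t|\lec a^{5/2}$ or $|t|\gec a^{3/2}$, and $\psi\asymp a^{5/2}$. The local minimax rate is thus $n^{-5/26}$ at $G^{(1)}$ and $n^{-4/26}$ at $G^{(2)}$, although the atoms are the same and the weights agree within a factor $2$.
\end{ex}

\section{The minimax risk over a Wasserstein ball}\label{sec:ball}

\subsection{Resolved centres}

Let $G_0=\sum_{j\le m_0}\pi_j\delta_{\theta_j}$ have $m_0\le m$ atoms. For $0<\rho\le2$, let $\B(G_0,\rho)=\{G\in\Glm:W_p(G,G_0)\le\rho\}$.

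\begin{defin}
The distribution $G_0$ is \emph{resolved at radius $\rho$} if $\pi_j^{1/p}|\theta_j-\theta_l|\ge8\rho$ for all $j\ne l$.
\end{defin}

Any ball reduces to this case, up to a constant factor in the radius. As long as the condition fails for some pair, move the mass at $\theta_j$ to $\theta_l$ and multiply the radius by $9$. This ends with some $G_*$ resolved at a radius $\rho_*\le9^{m-1}\rho$ (which we cap at $2$), and the triangle inequality gives
\[
\B(G_0,\rho)\subset\B(G_*,\rho_*)\subset\B(G_0,2\rho_*).
\]

Put $q=2(m-m_0)+1$ and
\[
\gamma_j=\pi_j\prod_{l\ne j}|\theta_j-\theta_l|^2,\qquad r_j=\Big(\frac\eps{\gamma_j}\Big)^{1/q},\qquad\chi_j(r)=\frac{\eps\,r^{p-q}}{\prod_{l\ne j}(r+|\theta_j-\theta_l|)^2}.
\]
Let $L_j$ consist of the distances $|\theta_j-\theta_l|$, $l\ne j$, together with the number $2$ if $m_0<m$. Define
\[
\Psi(G_0,\eps)^p=\max_j\Big\{\pi_jr_j^p\ \vee\ \max_{r\in L_j}\chi_j(r)\Big\}.
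\]
Note that $\Psi(G_0,s\eps)\le(1\vee s)\Psi(G_0,\eps)$ for all $s>0$.

\subsection{The minimax risk}

\begin{thm}\label{thm:ball}
Let $G_0$ be resolved at radius $\rho$, and write $\B=\B(G_0,\rho)$. For all $\eps>0$,
\begin{equation}\label{eq:ball}
\max\{W_p(G,H):G,H\in\B,\ D(G,H)\le\eps\}\asymp\rho\wedge\Psi(G_0,\eps).
\end{equation}
Under \textup{(S)} and \textup{(Id)}, for all $n\ge1$,
\begin{equation}\label{eq:risk}
\inf_{\widetilde G_n}\ \sup_{G\in\B}\ \E_GW_p(\widetilde G_n,G)\asymp\rho\wedge\Psi(G_0,n^{-1/2}).
\end{equation}
The constants do not depend on $G_0$, $\rho$, $\eps$ or $n$. If $p\le q$, the right-hand side of \eqref{eq:risk} equals \eqref{eq:intro}.
\end{thm}

For a fixed $G_0$ and a small fixed $\rho$, the risk is of order $n^{-1/(2\max(p,q))}$. For $p=1$ this is the rate of \citet{HK15}.

\subsection{Proof of Theorem~\ref{thm:ball}}

Let $\sigma_j=\min_{l\ne j}|\theta_j-\theta_l|$, with $\sigma_1=\infty$ if $m_0=1$. Since $G_0$ is resolved, every $G\in\B$ has the following two properties.
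\begin{enumerate}
\item[(R1)] For each $j$, it has an atom within $\sigma_j/8$ of $\theta_j$. Otherwise, moving the mass $\pi_j$ would cost more than $\rho^p$.
\item[(R2)] If $\theta_j$ is a nearest atom of $G_0$ to a point $a$, then $G(\{a\})\le2\pi_j$. Indeed, any mass in excess of $\pi_j$ must come from a distance at least $\sigma_j/2$.
\end{enumerate}
We also have $\chi_j(r)\le\pi_jr_j^q\,r^{p-q}$ for all $r$, and the two sides are of the same order when $r\le\sigma_j$. Moreover $\pi_jr^p\ge\rho^p$ for $r\in L_j$.

These facts give the last claim of the theorem. Let $p\le q$ and $r\in L_j$. If $r\ge r_j$, then $\chi_j(r)\le\pi_jr_j^p$. If $r<r_j$, then $\pi_jr_j^p\ge\rho^p$. So the terms $\chi_j(r)$ do not affect $\rho\wedge\Psi$.

\subsubsection{The upper bound in \eqref{eq:ball}}

Let $G\ne H$ be in $\B$, with $D(G,H)\le\eps$. Clearly $W_p(G,H)\le2\rho$. By Lemmas~\ref{lem:transport}(b) and~\ref{lem:flux}, there are atoms $a$ of $G$ and $b$ of $H$, at distance $r$, and a mass $\tau$ such that
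\begin{equation}\label{eq:key}
W_p(G,H)^p\lec\tau r^p,\qquad\tau\le G(\{a\}),\qquad\tau\lec\frac{\eps r}{\prod_{z\in Z}(|z-a|+r)} .
\end{equation}
Let $\theta_j$ be a nearest atom of $G_0$ to $a$. For $l\ne j$, we have $|a-\theta_l|\ge|\theta_j-\theta_l|/2$. By (R1), $Z$ contains two nodes within $\sigma_l/8$ of $\theta_l$, and they satisfy $|z-a|\ge\frac38|\theta_j-\theta_l|$. Each of the $q+1$ other nodes gives a factor at least $r$. With (R2), we obtain
\[
W_p(G,H)^p\lec\min\{\pi_jr^p,\chi_j(r)\}.
\]
If $r\le r_j$, this is at most $\Psi^p$.

Suppose that $r>r_j$. We have $r\le3\max L_j$. This is trivial if $m_0<m$. If $m_0=m$, it holds because (R1) then accounts for all the atoms of $G$ and $H$. Between consecutive points of $L_j\cup\{0,\infty\}$, the function $\chi_j$ is within a constant factor of a monotone function, namely a multiple of a power of $r$. Hence $\chi_j(r)\lec\chi_j(r_j)\vee\max_{L_j}\chi_j$. Since $\chi_j(r_j)\le\pi_jr_j^p$, this is at most $\Psi^p$.

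\subsubsection{The lower bound in \eqref{eq:ball}}

We first treat centres with $m$ atoms, and then reduce to them by splitting an atom.

\begin{lem}\label{lem:full}
If $G\in\Gm$ is resolved at radius $\eta$, then $\omega(G,\eps)\gec\eta\wedge\Psi(G,\eps)$.
\end{lem}

\begin{proof}
We may assume that $\omega(G,\eps)\le\eta$. By (R1), every $H\in\Glm$ with $D(G,H)\le\eps$ then has exactly one atom within $\sigma_i/8$ of each $\theta_i$. On the other hand, (GQ) and Lemma~\ref{lem:last} provide a distribution with at most $m-1$ atoms at $D$-distance $O(\gamma)$ from $G$. So $\eps\lec\gamma$.

We can therefore apply Lemma~\ref{lem:family} at the level $\eps_1=c\eps$, with $c$ a small constant. It gives $H=H_0$ and $H'=H_{\eps_1}$, both within $D$-distance $\eps$ of $G$. Call $t_i$ and $t_i'$ their atoms near $\theta_i$. It is enough to show that $W_p(H,H')\gec\Psi(G,\eps)$, where now $q=1$.

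By Lemma~\ref{lem:family}(iii),
\[
H'(\{t_i'\})\asymp\frac{\eps}{|t_i'-t_i|\,P'(\theta_i)^2}.
\]
By (R2) this is at most $2\pi_i$, so $|t_i'-t_i|\gec\eps/\gamma_i=r_i$. The atom of $H$ nearest to $t_i'$ is $t_i$. Lemma~\ref{lem:transport}(a) thus gives
\[
W_p(H,H')^p\gec\frac{\eps\,|t_i'-t_i|^{p-1}}{P'(\theta_i)^2}\gec\pi_ir_i^p .
\]

Now let $r=|\theta_j-\theta_l|$. Among the gaps of the atoms of $G$ between $\theta_j$ and $\theta_l$, take a longest one, and let $t$ be its centre. Then $t$ lies in a gap of the $t_i,t_i'$, at distance $\asymp r$ from both of its ends. Moreover $|t_i-t|$ and $|t_i'-t|$ are $\lec r+|\theta_j-\theta_i|$ for every $i$. By Lemma~\ref{lem:family}(iii) and Lemma~\ref{lem:step}, $|(H'-H)((t,1])|\gec\chi_j(r)/r^p$. Lemma~\ref{lem:transport}(a) gives $W_p(H,H')^p\gec\chi_j(r)$.
\end{proof}

Set $\eta=\rho\wedge\Psi(G_0,\eps)$. We claim that some $G\in\B(G_0,\rho/2)$ satisfies $\omega(G,\eps)\gec\eta$. If $m_0=m$, take $G=G_0$ and apply Lemma~\ref{lem:full}.

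Let $m_0<m$. There are $j$, $r\in(0,2]$ and $\tau\le\pi_j$ such that
\[
\tau r^p=\eta^p,\qquad\chi_j(r)\gec\eta^p .
\]
Indeed, if $\Psi^p=\chi_j(r)$ with $r\in L_j$, take this $r$. If $\Psi^p=\pi_jr_j^p$, take $\tau=\pi_j$. Then $r\le r_j\wedge\sigma_j\wedge2$, so that $\chi_j(r)\asymp\pi_jr_j^q\,r^{p-q}\ge\eta^p$.

The interval $\Theta\cap[\theta_j-r,\theta_j+r]$ has length at least $r$. So we can choose $m-m_0$ points in it, one after the other, each at distance at least $r/(4m)$ from the atoms of $G_0$ and from the points already chosen. Obtain $G\in\Gm$ by moving a mass $\tau/(2^pm)$ from $\theta_j$ to each new point. Then $W_p(G,G_0)\le\eta/2$.

The distance from a new point to $\theta_l$, $l\ne j$, is at least $\max\{r/(4m),|\theta_j-\theta_l|-r\}\gec|\theta_j-\theta_l|$. The new atoms have weights $\asymp\tau$, and $\theta_j$ keeps a weight at least $\pi_j/2\ge\tau/2$. It follows that $G$ is resolved at a radius $\asymp\eta$. In $\Psi(G,\eps)^p$, the term given by $\theta_j$ and its distance to a new point is
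\[
\asymp\frac{\eps\,r^{p-1}}{r^{2(m-m_0)}\prod_{l\ne j}(r+|\theta_j-\theta_l|)^2}=\chi_j(r)\gec\eta^p .
\]
Lemma~\ref{lem:full} now proves the claim.

Finally, we need a competitor inside the ball. Let $H$ attain $\omega(G,\eps)$. For $s\in[0,1]$, (GQ) gives $H^s\in\Glm$ with the same moments up to order $2m-1$ as $(1-s)G+sH$. These moments define a continuous injection on the compact set $\Glm$, so $H^s$ is a continuous path from $G$ to $H$, along which $D(G,H^s)\le\eps$. For some $s$, we have $W_p(G,H^s)=\omega(G,\eps)\wedge(\rho/2)\gec\eta$. Both $G$ and $H^s$ are in $\B$, and \eqref{eq:ball} is proved.

\subsubsection{The risk}

The lower bound in \eqref{eq:risk} follows from \eqref{eq:ball} with $\eps=n^{-1/2}$ and Lemma~\ref{lem:two}. For the upper bound, define $\widehat G_n$ by \eqref{eq:est} with $\B$ in place of $\Glm$. Lemma~\ref{lem:inverse} and the Dvoretzky--Kiefer--Wolfowitz inequality give $\E_GD(\widehat G_n,G)\lec n^{-1/2}$. By \eqref{eq:ball},
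\[
W_p(\widehat G_n,G)\lec\rho\wedge\Big[\big(1+\sqrt n\,D(\widehat G_n,G)\big)\Psi(G_0,n^{-1/2})\Big],
\]
and we take expectations. \qed

\begin{rem}
The same path shows that $\omega(G,\eps)\wedge(\rho/2)\lec\Psi(G_0,\eps)$ for every $G\in\B(G_0,\rho/2)$. So once $\Psi(G_0,n^{-1/2})$ is small compared with $\rho$, the estimator \eqref{eq:est} attains this rate in probability on that ball, without knowing $G_0$ or $\rho$.
\end{rem}

\subsection{Several dimensions}

In this subsection $\Theta$ is the closed unit ball of $\mathbb R^N$, and constants may depend on $N$. For a unit vector $e$, let $G^e$ be the image of $G$ by $\theta\mapsto\langle e,\theta\rangle$, and set $D(G,H)=\max_eD(G^e,H^e)$. The definitions of $\B$, $\Psi$ and resolved centres carry over with Euclidean distances.

\begin{prop}
The upper bound in \eqref{eq:ball} holds for every resolved $G_0$, and the lower bound holds when the atoms of $G_0$ lie on a diameter. For the family $\mathcal N(\theta,I_N)$, the same is true of \eqref{eq:risk}.
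\end{prop}

\begin{proof}
We project, as in \citet{DWYZ}. Let $Z$ list the atoms of $G$ and $H$, with repetitions if needed so that each contributes $m$ points. By a union bound over a random direction, some $e$ satisfies $|\langle e,z-z'\rangle|\gec|z-z'|$ for all $z,z'\in Z$. Then $W_p(G,H)\asymp W_p(G^e,H^e)$, and \eqref{eq:key} for $G^e,H^e$ implies \eqref{eq:key} for $G,H$. The rest of the upper bound uses only the triangle inequality. For the lower bound, use Theorem~\ref{thm:ball} on the diameter.

In the Gaussian model, Hermite polynomials give unbiased estimates, with variance $O(1/n)$, of the moments of $G$ of total degree at most $2m-1$. A closest fit to these estimates within $\B$ has $\E_GD(\widehat G_n,G)\lec n^{-1/2}$, and we conclude as before. For distributions on a diameter, the law of the orthogonal coordinates does not depend on $G$, so Lemma~\ref{lem:two} applies.
\end{proof}

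The atoms of any $G_0$ can be projected on a diameter with their mutual distances changed by bounded factors. So $\Psi$ is the worst case among configurations with given weights and comparable distances. The exact risk at a given non-collinear configuration remains open.

\section{Families that satisfy both assumptions}\label{sec:class}

\begin{prop}
Assumptions \textup{(S)} and \textup{(Id)} hold for:
\begin{enumerate}[(a)]
\item location families $f(x-\theta)$, where $f$ is a positive $C^{2m-1}$ Lebesgue density such that $\sup_{|h|\le2}\int f^{(k)}(x)^2/f(x+h)\dd x<\infty$ for $1\le k\le2m-1$, for example a Gaussian, logistic or Student density;
\item the Poisson family, with mean in a compact subinterval of $(0,\infty)$;
\item the binomial family with at least $2m-1$ trials, with success probability in a compact subinterval of $(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), (S) is the hypothesis, and it makes the $f^{(k)}$ integrable. For (Id) we argue as \citet{Chen} does. Differentiate a relation $\sum a_{jk}F^{(k)}(x,\theta_j)=0$ in $x$ and take Fourier transforms. This shows that $\sum a_{jk}(\mathrm i\xi)^k\mathrm e^{\mathrm i\xi\theta_j}$ vanishes near $\xi=0$, so all the $a_{jk}$ are zero.

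In (b), we have $|f^{(k)}(x,\theta)|\le C^{x+1}/x!$ and $f(x,\theta')\ge c^{x+1}/x!$, which gives (S). In (c), the integral in (S) is a finite sum of bounded terms. In both cases, the span of the functions $F(x,\cdot)$ contains a fixed positive smooth function times any polynomial of degree at most $2m-1$. Hermite interpolation then gives (Id).
\end{proof}

The binomial family spans a finite-dimensional space, so it is not strongly identifiable in the sense of \citet{HK15}. With fewer than $2m-1$ trials, its mixtures over $\Glm$ are not identifiable at all.

\appendix
\section{Auxiliary proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:step}}

Let $x_1\ge\dots\ge x_a$ be the nodes to the left of $t$, and $y_1\le\dots\le y_b$ those to the right. Put $e_{i,j}=(-1)^{j-1}\one_{>t}[x_1,\dots,x_i,y_1,\dots,y_j]$. Then $e_{0,1}=1$, while $e_{0,j}=0$ for $j\ge2$ and $e_{i,0}=0$ for $i\ge1$. The recursion for divided differences reads
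\[
e_{i,j}=\frac{e_{i-1,j}+e_{i,j-1}}{y_j-x_i}\qquad(i,j\ge1).
\]
So $e_{a,b}$ is a sum over the monotone lattice paths from $(1,1)$ to $(a,b)$. Each path contributes the product of the positive numbers $1/(y_j-x_i)$ over the cells it visits.

The first cell gives $1/g$. Each later cell brings in one new node $z$, and there $y_j-x_i\ge(|z-t|+g)/2$. Along the path that brings in the nodes by increasing distance to $t$, we also have $y_j-x_i\le2(|z-t|+g)$. There are at most $2^k$ paths, and $(|x_1-t|+g)(|y_1-t|+g)\asymp g^2$. The lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:transport}}

Any coupling brings a mass $H(\{t\})$ to $t$, and carries a mass at least $|\Delta(t)|$ across $t$. In both cases this mass starts from atoms of $G$, so it travels at least $d(t)$. This proves (a).

For (b), use the monotone coupling, which is optimal. It charges at most $m^2$ pairs of atoms. Let $(a,b)$ be the pair with the largest cost, and $\tau$ its mass. There are fewer than $2m$ gaps between $a$ and $b$, and we let $I$ be a longest one. The monotone coupling never moves mass across a point in both directions, so $|\Delta|\ge\tau$ on $I$. \qed

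\subsection{Proofs of Lemmas~\ref{lem:two} and~\ref{lem:inverse}}

Let $z_1,\dots,z_{2m}\in\Theta$ contain the atoms of $G$ and $H$. For $h\in C^{2m-1}(\Theta)$, Newton's formula gives
\begin{equation}\label{eq:newton}
\int h\dd(H-G)=\sum_{k=1}^{2m}c_k\,h[z_1,\dots,z_k],\qquad c_k=\int\prod_{j<k}(\theta-z_j)\dd(H-G).
\end{equation}
We have $c_1=0$. The change of basis from monomials to Newton polynomials is unitriangular with bounded entries, so $\max_k|c_k|\asymp D(G,H)$. By the Hermite--Genocchi formula, $(k-1)!\,h[z_1,\dots,z_k]$ is continuous in the nodes. It is also the mean of $h^{(k-1)}$ under a probability on $\Theta$ that depends only on the nodes.

For Lemma~\ref{lem:two}, apply \eqref{eq:newton} to $h=f(x,\cdot)$. Since $(a,b)\mapsto a^2/b$ is convex for $b>0$, (S) gives
\[
\int\frac{(f(x,H)-f(x,G))^2}{f(x,G)}\dd\mu(x)\le C_0D(G,H)^2 .
\]
So the Kullback--Leibler divergence of $\PP_H$ from $\PP_G$ is at most $C_0nD(G,H)^2$. By the inequality of \citet{BH}, every event $E$ satisfies $\PP_G(E)+\PP_H(E^c)\ge\frac12\exp(-C_0nD(G,H)^2)$. Take $E=\{W_p(\widetilde G_n,G)\ge W/2\}$ and use the triangle inequality.

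For Lemma~\ref{lem:inverse}, consider
\[
\Phi(z,c)=\sup_x\Big|\sum_{k=1}^{2m}c_k\,F(x,\cdot)[z_1,\dots,z_k]\Big| .
\]
Suppose that the list $z$ takes the value $\theta_j$ exactly $k_j$ times. The $2m$ functionals $h\mapsto h[z_1,\dots,z_k]$ form a basis of the span of the functionals $h\mapsto h^{(k)}(\theta_j)$, $k<k_j$. By (Id), $\Phi(z,c)>0$ whenever $c\ne0$. As a supremum of continuous functions, $\Phi$ is lower semicontinuous. It is therefore bounded away from zero on the compact set $\Theta^{2m}\times\{\max_k|c_k|=1\}$. Conclude by applying \eqref{eq:newton} to $h=F(x,\cdot)$. \qed

\end{document}
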